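\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\C}{\mathcal{C}}

\title{Gaps in the cycle spectrum of 3-connected graphs on surfaces and in minor-closed classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that a 3-connected graph of Euler genus $g$ has a cycle with length in $[k,2k+4]$ whenever $k\geq 3$ and its circumference is at least $\max\{k,100(g-2)k^2\}$. In the projective plane the interval can be shortened to $[k,2k+3]$. Both intervals are optimal for $k\geq 5$, and the bound on the circumference has the optimal order in $g$ and $k$. For 3-connected graphs with no $K_t$ minor we prove that an interval $[k,O(k\log t)]$ suffices, which is optimal up to a constant factor.
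\end{abstract}

\section{Introduction}

For a finite simple graph $G$, we write $\C(G)$ for the set of its cycle lengths. This set is the \emph{cycle spectrum} of $G$, and its maximum is the \emph{circumference}. In a 3-connected graph the cycle spectrum is often forced to meet a prescribed set. Lyngsie and Merker~\cite{lyngsie} proved that for odd $k$ it meets every residue class modulo $k$ if the graph is cubic and sufficiently large. Heckman and Krakovski~\cite{heckman} proved that it contains a power of 2 if the graph is cubic and planar, and Culus~\cite{culus} extended this to sufficiently wide embeddings in the projective plane.

Here the prescribed set is an interval. Following Merker~\cite{merker}, we call $[a,b]$ a \emph{gap} of $G$ if $G$ has a cycle longer than $b$ but none with length in $[a,b]$. Merker showed that a 3-connected cubic planar graph of circumference at least $k$ has a cycle with length in $[k,2k+9]$. He conjectured that $2k+9$ can be lowered to $2k+2$, and that a bound $2k+c$ holds for all 3-connected planar graphs. Zamfirescu~\cite{zamfirescu} disproved the first conjecture. Cui and Lo~\cite{cui} proved the second and determined all gaps in the planar case. In particular, they obtained the following.

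\begin{theorem}[Cui and Lo]\label{thm:cuilo}
Let $k\geq 3$. Every 3-connected planar graph of circumference at least $k$ has a cycle with length in $[k,2k+3]$. If $k\geq 5$, then $[k,2k+2]$ is a gap of some 3-connected planar graph.
\end{theorem}

Our main theorem replaces the plane by an arbitrary surface. The \emph{Euler genus} of a graph is the least $g$ such that it embeds in a surface of Euler characteristic $2-g$. We make no assumption on the width of the embedding.

\begin{theorem}\label{thm:main}
Let $k\geq 3$ and let $G$ be a 3-connected graph of Euler genus $g$ and circumference at least $k$.
\begin{description}
\item[(a)] If $g\leq 1$, then $\C(G)\cap[k,2k+3]\neq\emptyset$.
\item[(b)] If the circumference of $G$ is at least $100(g-2)k^2$, then $\C(G)\cap[k,2k+4]\neq\emptyset$.
\end{description}
\end{theorem}

The condition in (b) is void on the torus and the Klein bottle. On any other fixed surface it excludes only finitely many graphs for each $k$, since a large 3-connected graph has a large wheel or a large $K_{3,t}$ as a minor~\cite{oporowski}. By Theorem~\ref{thm:cuilo}, part (a) is optimal for $k\geq 5$. In Section~\ref{sec:constructions} we show that the interval in (b) is optimal for all $g\geq 2$ and $k\geq 4$. We also show that (b) is false for every $g\geq 3$ and $k\geq 480$ if $100$ is replaced by $\frac1{60}$.

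Graphs of large girth show that nothing similar holds for all 3-connected graphs. However, Thomassen~\cite{thomassen} proved that large girth and minimum degree at least 3 force a $K_t$ minor. Diestel and Rempel~\cite{diestel} showed that girth $O(\log t)$ is enough, and K\"uhn and Osthus~\cite{kuhn} lowered this to $(4+o(1))\log t$. All logarithms are to base 2. Our second theorem says that a long gap has the same effect wherever it occurs in the spectrum.

\begin{theorem}\label{thm:minor}
There is a constant $c$ such that the following holds for all $k\geq 3$ and $t\geq 5$. If $G$ is a 3-connected graph of circumference at least $k$ with no $K_t$ minor, then
$$\C(G)\cap\big[k,\,2(k+1)(\log t+2\log\log t+c)\big]\neq\emptyset .$$
\end{theorem}

In particular, if we drop the condition in Theorem~\ref{thm:main}(b), then we still find a cycle with length in $[k,(1+o(1))(k+1)\log g]$. The examples in Section~\ref{sec:constructions} show that both logarithmic bounds are optimal up to a factor which tends to $\frac32$ as the parameters grow. We have not been able to remove this factor, which is also present in the girth problem~\cite{diestel,kuhn}. Our construction would prove the following conjecture if there were 3-connected cubic graphs of arbitrarily large girth $\gamma$ on $2^{(1+o(1))\gamma/2}$ vertices.

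\begin{conjecture}
For every $\varepsilon>0$ there are arbitrarily large $t$ such that, for all sufficiently large $k$, the interval $[k,(2-\varepsilon)k\log t]$ is a gap of a 3-connected graph with no $K_t$ minor.
\end{conjecture}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Throughout this section, $k\geq 3$ and $G$ is a 3-connected graph of circumference at least $k$ with $\C(G)\cap[k,2k]=\emptyset$. A cycle is \emph{short} if its length is less than $k$ and \emph{long} otherwise. Thus $G$ has a long cycle, and every long cycle has length greater than $2k$.

The proofs in~\cite{merker,cui} merge adjacent short faces and then apply Euler's formula. We follow the same plan, but our merging step does not use an embedding. A \emph{non-trivial cluster} is a maximal 2-connected subgraph of $G$ all of whose cycles are short. A \emph{trivial cluster} is an edge, together with its ends, that lies in no short cycle. Every edge lies in some cluster. We write $d(v)$ for the number of clusters containing a vertex $v$, and call $v$ an \emph{attachment} if $d(v)\geq 2$. The number of attachments in a cluster $B$ is denoted by $s_B$.

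\begin{lemma}\label{lem:clusters}
The clusters of $G$ have the following properties.
\begin{description}
\item[(A)] Two clusters share at most one vertex. A cycle is short if and only if it lies in a cluster.
\item[(B)] Any two vertices of a cluster $B$ have distance at most $\frac{k-1}{2}$ in $B$, and every path in $B$ has length at most $\frac{k(k-1)}{2}$.
\item[(C)] If $B$ is a non-trivial cluster and $X\subseteq V(B)$ with $|X|\leq 2$, then every component of $B-X$ contains an attachment. In particular, $s_B\geq 3$.
\end{description}
\end{lemma}
\begin{proof}
We begin with (B), which is clear for trivial clusters. In a non-trivial cluster any two vertices lie on a short cycle, which gives the bound on the distance. If $P$ is a path in $B$ and $Q$ is a shortest path in $B$ with the same ends, then their symmetric difference is an edge-disjoint union of short cycles, each containing an edge of $Q$. Hence $|E(P)|\leq k|E(Q)|$.

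Let $B$ be a non-trivial cluster. An \emph{ear} is a non-trivial path with no edge in $B$ that meets $B$ exactly in its ends. We claim that every ear has length at least $k$. Suppose $P$ is a shorter ear, with ends $u$ and $v$, and let $Q_0$ be a shortest $u$--$v$ path in $B$. The cycle $P\cup Q_0$ has length at most $2k$, so it is short. By the maximality of $B$, there is a $u$--$v$ path $Q$ in $B$ such that $P\cup Q$ is long. Choose $Q$ so that its common initial subpath with $Q_0$ is as long as possible. Let $w$ be the last vertex of this subpath and let $w'$ be the next vertex of $Q_0$ that lies on $Q$. The subpaths $Q[w,w']$ and $Q_0[w,w']$ form a short cycle. If we replace the first by the second, then the length of $P\cup Q$ drops by less than $k$, so the cycle remains long. This contradicts the choice of $Q$ and proves the claim.

Suppose another cluster $B'$ shares two vertices with $B$. If $B'$ is trivial, then it is an ear of length 1. Otherwise $B'$ is 2-connected and not contained in $B$, so it contains an ear. Some cycle of $B'$ passes through the first edge and the last vertex of this ear, and this short cycle contains an ear of length less than $k$. Both cases contradict the claim. This proves the first part of (A), and the second part follows from the definition.

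By (A), $B$ is an induced subgraph. Since $G$ has a long cycle, it has a vertex outside $B$. A component of $B-X$ without attachments would be separated from this vertex by $X$, which proves (C).
\end{proof}

The next lemma is our source of long cycles.

\begin{lemma}\label{lem:walk}
Let $Q_1,\ldots,Q_m$ be non-trivial paths, each in a cluster, such that $Q_i$ and $Q_{i+1}$ lie in different clusters for $1\leq i<m$. If their concatenation is a closed walk, then it contains a long cycle.
\end{lemma}
\begin{proof}
Take a shortest non-trivial closed subwalk of $Q_1\cdots Q_m$. If all its edges were in one cluster, then it would be a subwalk of a single path $Q_i$, which is impossible. Hence it is a cycle that lies in no cluster.
\end{proof}

For one type of cluster we need a better bound on the length of paths than (B) provides. It is used only for the bound on the circumference in Theorem~\ref{thm:main}(b).

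\begin{lemma}\label{lem:paths}
Let $B$ be a non-trivial cluster with $s_B=3$. Suppose $B$ has a plane embedding with all attachments on the outer cycle $D$. Then every path in $B$ between two attachments has length at most $12k(k-|E(D)|)$.
\end{lemma}
\begin{proof}
Let $a,b,c$ be the attachments, let $P$ be an $a$--$b$ path in $B$, and set $j=k-|E(D)|\geq 1$. Let $Y$ and $Z$ be the two $a$--$b$ paths in $D$, where $c\in V(Y)$. By planarity, $P$ meets each of $Y$ and $Z$ in the order from $a$ to $b$. Cut $P$ at its vertices on $D$. This gives fewer than $k$ subpaths, each of length less than $k$. The subpaths with both ends on $Y$ or both ends on $Z$ can be substituted simultaneously for arcs of $D$ to form a cycle, so their total length is less than $k$. Let $R_1,\ldots,R_m$ be the remaining subpaths in their order on $P$. Each joins an inner vertex of $Y$ to an inner vertex of $Z$, and $R_i$ is disjoint from $R_{i'}$ if $|i-i'|\geq 2$.

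For $3\leq i\leq m-2$, let $\Omega_i$ be the closed disc between $R_{i-2}$ and $R_{i+2}$. It contains neither $a$ nor $b$. Call an inner face \emph{good} if its boundary meets $D$ in exactly one edge and its ends. We claim that $\Omega_i$ contains a good face whenever $|E(R_i)|\geq 2$ and $c\notin\Omega_i$.

Suppose not. Let $F$ be a face in $\Omega_i$ that is incident with an edge of $Z$, and let $u$ and $v$ be its first and last vertex on $Z$. A closed curve through $u$, $F$, $v$ and the outer face separates the inner vertices of $Z[u,v]$ from the attachments, so $Z[u,v]$ is an edge by (C). Since $F$ is not good, it meets $Y$. As $c\notin\Omega_i$, the same holds with $Y$ and $Z$ interchanged.

Let $y\in V(Y)$ and $z\in V(Z)$ be the ends of $R_i$. On either side of $R_i$, consider the inner faces $F_y$ and $F_z$ incident with the edges of $D$ at $y$ and $z$ on that side. They lie in $\Omega_i$, so there is a curve in $F_y$ from $y$ to $Z$ and a curve in $F_z$ from $z$ to $Y$. Either one of these curves joins $y$ to $z$, or they cross and $F_y=F_z$. Thus on each side of $R_i$ some face in $\Omega_i$ is incident with both $y$ and $z$. A closed curve through these two faces shows that $\{y,z\}$ separates the inner vertices of $R_i$ from the attachments. This contradicts (C) and proves the claim.

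For the indices $i$ in one residue class modulo 6, the discs $\Omega_i$ are pairwise disjoint, and at most one contains $c$. There are at most $j-1$ good faces with pairwise disjoint boundaries, since rerouting $D$ around all of them gives a short cycle and each of them adds at least 1 to its length. Hence at most $6j+4$ of the paths $R_i$ have more than one edge, and $|E(P)|\leq k+k+(6j+4)k\leq 12kj$.
\end{proof}

Now fix a cellular embedding of $G$ in a surface of Euler genus $g$; see~\cite{mohar} for background. Let $L\in\{2k+4,2k+5\}$ and assume that every long cycle has length at least $L$.

A face of $G$ is \emph{mixed} if its facial walk has edges in more than one cluster. Its \emph{segments} are the maximal subwalks of this cyclic walk that lie in a single cluster. A segment is \emph{closed} if its ends coincide and \emph{open} otherwise. The \emph{weight} of an open segment is the distance between its ends in its cluster, and the weight of a closed segment is $L/2$. Let $w(B)$ be the total weight of the segments in the cluster $B$.

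The segments of each mixed face have total weight at least $L$. This is clear if two of them are closed. Otherwise we start the walk just after the closed segment, if there is one, and omit that segment. We then replace each open segment by a shortest path in its cluster and apply Lemma~\ref{lem:walk}. So if $m$ is the number of mixed faces, then
\begin{align}\label{eq:weight}
mL\leq\sum_B w(B).
\end{align}

Restricting the rotation system and the signature of $G$ to a cluster $B$ gives a cellular embedding of $B$ in a surface $\Sigma_B$, say of Euler genus $g_B$. A corner of $B$ is a \emph{port} if, in the rotation of $G$, it contains an edge of another cluster. Thus the attachments of $B$ are exactly the vertices with a port. The facial walks of $B$ without ports are the facial walks of $G$ that lie in $B$. Cutting the other facial walks of $B$ at their ports gives the segments in $B$. Let $p_B\geq 1$ be the number of faces of $B$ with a port, and set $x_B=g_B+p_B-2\geq -1$.

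We add up Euler's formula for all clusters and subtract Euler's formula for $G$. Each edge and each non-mixed face cancels, and each vertex $v$ is counted $d(v)-1$ times. This gives $m+g-2=\sum_B x_B+\sum_v(d(v)-1)$. With $W=\{v: d(v)\geq 3\}$, we can rewrite this as
\begin{align}\label{eq:euler}
m+g-2=\sum_B\Big(x_B+\frac{s_B}{2}\Big)+\sum_{v\in W}\frac{d(v)-2}{2}.
\end{align}
For a non-trivial cluster $B$ we define its \emph{surplus} as
$$\sigma(B)=L\Big(x_B+\frac{s_B}{2}\Big)-s_B-w(B).$$
If $x_B=-1$, then $\Sigma_B$ is the sphere and all attachments of $B$ lie on one facial cycle, which we denote by $D_B$. If moreover $s_B=3$, then we call $B$ \emph{triangular}. The key step is that no surplus is negative, however the cluster is embedded.

\begin{lemma}\label{lem:surplus}
Let $B$ be a non-trivial cluster. If $B$ is triangular, then $\sigma(B)\geq \frac L2-3-|E(D_B)|\geq 0$. Otherwise $\sigma(B)\geq\frac{k-1}{12}s_B$.
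\end{lemma}
\begin{proof}
We drop the index $B$. Since $B$ contains a short cycle, $k\geq 4$. If $x=-1$, then the segments are open and partition the edges of $D$. Hence $w(B)\leq|E(D)|\leq k-1$ and
$$\sigma(B)\geq\Big(\frac L2-1\Big)(s-3)+\Big(\frac L2-3-|E(D)|\Big).$$
The last term is non-negative, and for $s\geq 4$ the first term is at least $(k+1)s/4$. So we may assume $x\geq 0$.

In each face of $B$ with a port, draw an arc alongside each segment from its first port to its last, so that the arcs in this face bound an open disc. The attachments and the arcs form a multigraph $R$ in $\Sigma_B$. The regions of $\Sigma_B\setminus R$ are these $p$ discs and some further regions, which we call \emph{inner}. Each arc borders an inner region on exactly one side, and each inner region contains the interior of an edge of $B$.

For an inner region $U$, let $o_U$ be the number of open segments whose arcs border $U$, let $w_U$ be their total weight, and set $\rho_U=o_U-\chi(U)$. Here $\chi(U)$ is the Euler characteristic, which is 1 if $U$ is a disc and at most 0 otherwise. Let $\rho=\sum_U\rho_U$ and let $z$ be the number of closed segments in $B$. Euler's formula for $R$ reads $s-(z+\sum_U o_U)+p+\sum_U\chi(U)=2-g_B$, that is,
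\begin{align}\label{eq:regions}
s+x=z+\rho.
\end{align}
We claim that every inner region satisfies
\begin{align}\label{eq:local}
o_U\leq 2\rho_U\qquad\text{and}\qquad w_U\leq\tfrac34(k-1)\rho_U.
\end{align}
If $U$ is not a disc or $o_U\geq 3$, then $o_U\leq\frac32\rho_U$ and (\ref{eq:local}) follows from (B). So let $U$ be a disc with $o_U\leq 2$. Its boundary is a closed walk in $R$ with at most two steps that are not loops, so it visits a set $X$ of at most two vertices. As $U$ contains no attachment, (C) shows that it contains no vertex of $B$. The edge of $B$ in $U$ therefore has both ends in $X$, so $X$ consists of two adjacent vertices. Hence $o_U=w_U=2$ and $\rho_U=1$, which gives (\ref{eq:local}).

Next we show that $s\leq 3(\rho+x)$. If a face of $B$ has an open segment, then every vertex with a port in this face is the first vertex of an open segment. If it has none, then all its ports are at the same vertex. So if $B$ has an open segment, then $\rho\geq 1$ and $s\leq 2\rho+p-1\leq 2\rho+x+1\leq 3(\rho+x)$. If not, then $3\leq s\leq p\leq x+2$, which gives $s\leq 3x$.

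By (\ref{eq:regions}) and (\ref{eq:local}) we have $w(B)\leq\frac L2(s+x-\rho)+\frac34(k-1)\rho$. Since $L/2\geq k+2$, we conclude that
\begin{align*}
\sigma(B)&\geq (k+2)x+\frac{k+11}{4}\rho-3(\rho+x)\\
&=(k-1)x+\frac{k-1}{4}\rho\;\geq\;\frac{k-1}{12}s.\qedhere
\end{align*}
\end{proof}

It remains to add up the surpluses.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose $G$ is a counterexample. Then the assumptions of this section hold, with $L=2k+4$ in case (a) and $L=2k+5$ in case (b). Let $\mathcal B$ be the set of non-trivial clusters and let $\tau$ be the number of trivial clusters. Since $G$ has minimum degree at least 3, an end of a trivial cluster is either in $W$ or in exactly one other cluster, which is non-trivial. Therefore
\begin{align}\label{eq:trivial}
2\tau\leq\sum_{B\in\mathcal B}s_B+\sum_{v\in W}d(v).
\end{align}
A trivial cluster $B$ has $x_B=-1$, $s_B=2$ and $w(B)=2$. Multiplying (\ref{eq:euler}) by $L$ and using (\ref{eq:weight}) and (\ref{eq:trivial}), we obtain
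\begin{align}
L(g-2)&\geq\sum_{B\in\mathcal B}\big(\sigma(B)+s_B\big)-2\tau+\sum_{v\in W}\frac{L(d(v)-2)}{2}\notag\\
&\geq\sum_{B\in\mathcal B}\sigma(B)+\frac12\sum_{v\in W}d(v),\label{eq:total}
\end{align}
where we used that $L(d-2)/2\geq 3d/2$ for $d\geq 3$. By Lemma~\ref{lem:surplus} the right-hand side is non-negative. Hence $g\geq 2$, which proves (a).

Now let $L=2k+5$. Every triangular cluster satisfies $\sigma(B)\geq\frac12(k-|E(D_B)|)\geq\frac12$, so $\sigma(B)\geq s_B/6$ for all $B\in\mathcal B$. As $\mathcal B$ and $W$ are not both empty, (\ref{eq:total}) gives $g\geq 3$. Moreover, (\ref{eq:trivial}) and (\ref{eq:total}) give $\tau\leq 3L(g-2)$.

Let $C$ be a longest cycle of $G$ and let $B\in\mathcal B$. The edges of $C$ in $B$ form at most $s_B/2$ disjoint paths between attachments. If $B$ is triangular, then by Lemma~\ref{lem:paths} there are at most $24k\sigma(B)$ such edges. Otherwise, by (B) and Lemma~\ref{lem:surplus}, there are at most $s_Bk(k-1)/4\leq 3k\sigma(B)$. Thus
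$$|E(C)|\leq 24k\sum_{B\in\mathcal B}\sigma(B)+\tau\leq(24k+3)(2k+5)(g-2)<100(g-2)k^2,$$
contrary to the hypothesis of (b).
\end{proof}

\section{Proof of Theorem~\ref{thm:minor}}

We find a dense minor by contracting trees of small radius, as is done for graphs of large girth in~\cite{thomassen,diestel,kuhn}. The idea of choosing the roots at random is due to K\"uhn and Osthus~\cite{kuhn}. Since our graph may have many short cycles, we count the edges of the minor by means of the cycle space over $GF(2)$.

\begin{lemma}\label{lem:dense}
Let $k\geq 3$ and $r\geq 1$ be integers. If $G$ is a 3-connected graph of circumference at least $k$ with $\C(G)\cap[k,2(r+1)(k+1)]=\emptyset$, then $G$ has a simple minor of average degree greater than $2^r/(r+1)$.
\end{lemma}
\begin{proof}
Lemmas~\ref{lem:clusters} and~\ref{lem:walk} apply to $G$. Let $I$ be the bipartite incidence graph between the clusters and the attachments. It is connected and has minimum degree at least 2. Its nodes of degree at least 3 are the non-trivial clusters and the vertices $v$ with $d(v)\geq 3$, and there is at least one such node. Let $J$ be obtained from $I$ by suppressing all nodes of degree 2, and set $n=|V(J)|$. As $G$ has no vertex of degree 2, each edge of $J$ corresponds to a path in $I$ through at most one trivial cluster.

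By (B) and Lemma~\ref{lem:walk}, a cycle of length $\gamma$ in $J$ yields a long cycle of length at most $\gamma(k+1)/2$ in $G$. Hence $J$ has girth greater than $4(r+1)$, and every ball of radius $r$ in $J$ has at least $2^r$ nodes. Select each node independently with probability $r2^{-r}\ln 2$, and add all nodes that have no selected node within distance $r$. The expected size of the resulting set is at most $n(r\ln 2+1)2^{-r}$. So there is a set $X\subseteq V(J)$ with $|X|\leq n(r+1)2^{-r}$ such that every node is within distance $r$ of $X$.

Regard the nodes of $J$ as subsets of $V(G)$. These sets cover $V(G)$ and have diameter at most $(k-1)/2$, and adjacent nodes are at distance at most 1 in $G$. Choose a root in each member of $X$. Every vertex of $G$ is within distance $h=(r+1)(k-1)/2+r$ of a root, so $G$ has a spanning forest consisting of at most $|X|$ rooted trees of depth at most $h$. Let $M$ be the simple graph obtained by contracting these trees. Let $G_0$ consist of the forest and one edge of $G$ for each edge of $M$.

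Every edge of $G$ outside $G_0$ forms a cycle of length at most $4h+2\leq 2(r+1)(k+1)$ with edges of $G_0$. These cycles are short. Hence the cycle space of $G$ is the sum of the cycle space of $G_0$ and the space $S$ spanned by the short cycles. The cycle space of $G_0$ has dimension at most $|E(M)|$. By (A), $S$ is the direct sum of the cycle spaces of the clusters. Therefore
\begin{align*}
|E(M)|&\geq\big(|E(G)|-|V(G)|+1\big)-\sum_B\big(|E(B)|-|V(B)|+1\big)\\
&=|E(I)|-|V(I)|+1=|E(J)|-n+1>\frac n2 .
\end{align*}
Since $|V(M)|\leq n(r+1)2^{-r}$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minor}]
Kostochka~\cite{kostochka} and Thomason~\cite{thomason} proved that there is a constant $c_0$ such that every graph of average degree at least $c_0t\sqrt{\log t}$ has a $K_t$ minor. If $c$ is large enough and $r=\lfloor\log t+2\log\log t+c\rfloor-1$, then $2^r/(r+1)\geq c_0t\sqrt{\log t}$ for all $t\geq 5$. Now apply Lemma~\ref{lem:dense}.
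\end{proof}

\section{Graphs with long gaps}\label{sec:constructions}

We now prove the lower bounds announced in the introduction.

\begin{theorem}\label{thm:examples}
\leavevmode
\begin{description}
\item[(a)] For every $k\geq 4$, the interval $[k,2k+3]$ is a gap of infinitely many 3-connected toroidal graphs. They can be chosen cubic if $k\neq 5$.
\item[(b)] For all $g\geq 3$ and $k\geq 480$, the interval $[k,2k+4]$ is a gap of a 3-connected cubic graph of Euler genus at most $g$ and circumference at least $(g-2)k^2/60$.
\item[(c)] For every $k\geq 5$ and infinitely many $t$, the interval $[k,(\frac43-o(1))(k-2)\log t]$ is a gap of a 3-connected cubic graph with no $K_t$ minor and Euler genus at most $t^2$. The term $o(1)$ depends only on $t$.
\end{description}
\end{theorem}

As in~\cite{merker,zamfirescu,cui}, we replace the vertices of a cubic graph by graphs of small circumference. A \emph{piece} is a graph $K-z$, where $K$ is 3-connected and $z$ has degree 3. Its \emph{terminals} are the neighbours of $z$. We call the piece cubic, planar or projective if $K$ is cubic, planar or embeddable in the projective plane, respectively. To \emph{insert} it at a vertex $v$ of degree 3, we delete $v$ and match its neighbours to the terminals. This preserves 3-connectivity. By taking a connected sum at $v$ and $z$, we see that a planar piece does not change the surface, while a projective piece adds at most 1 to the Euler genus.

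Suppose we insert a piece at every vertex of a cubic graph $H$. Then every cycle that does not lie in a piece corresponds to a cycle of $H$. Each vertex of the latter contributes at least 1 plus the distance between the two terminals used.

\begin{lemma}\label{lem:pieces}
\leavevmode
\begin{description}
\item[(A)] If each of the positive integers $a,b,c$ is less than the sum of the other two, then there is a cubic planar piece of circumference at most $a+b+c$ whose terminals have pairwise distances at least $a$, $b$ and $c$.
\item[(B)] For $k\geq 5$ there is a cubic projective piece of circumference less than $k$ whose terminals have pairwise distances at least $k/2-2$.
\end{description}
\end{lemma}
\begin{proof}
To \emph{truncate} a terminal of a cubic piece $K-z$, replace it by a triangle in $K$. This increases the two distances from this terminal by 1 and does not decrease the third distance. It increases the circumference of the piece by at most 2.

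For (A), let $e\in\{1,2\}$ have the same parity as $a+b+c$. Start with $K=K_4$ if $e=1$ and with the cube if $e=2$. The piece $K-z$ has circumference $3e$ and its terminals have distance $e$. Now truncate the three terminals $(a+b-c-e)/2$, $(a+c-b-e)/2$ and $(b+c-a-e)/2$ times, respectively.

For (B), start with $K=K_{3,3}$ and truncate each terminal $y=\lfloor(k-5)/4\rfloor$ times. The distances become at least $2y+2\geq k/2-2$. Each original terminal has become a set of $2y+1$ vertices, joined by one edge to each of the two other vertices of the piece. A cycle meets at most two of these sets, so its length is at most $4y+4<k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
We use that a connected vertex-transitive graph of degree $d$ has connectivity at least $2(d+1)/3$, see~\cite[Theorem~3.4.2]{godsil}. In particular, it is 3-connected if it is cubic.

For $N\geq 16$, let $H_N$ consist of a cycle $w_0w_1\ldots w_{2N-1}w_0$ and the chords $w_{2i}w_{2i+9}$, with indices modulo $2N$. This cubic graph is bipartite and vertex-transitive. It embeds in the torus with the $N$ faces
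$$F_i=w_{2i}\,w_{2i+1}\,w_{2i+2}\,w_{2i+11}\,w_{2i+10}\,w_{2i+9}.$$
A cycle of length at most 6 has at most three chords, so its signed steps $\pm1$ and $\pm9$ have a sum of absolute value less than $2N$. This sum is therefore 0, which forces one chord in each direction, and the cycle is some $F_i$. Thus all other cycles have length at least 8.

Write $k-1=2a+c$ with integers $a,c$ satisfying $|a-c|\leq 1$. Give the label $c$ to each corner of $H_N$ between two edges of the cycle $w_0w_1\ldots w_{2N-1}w_0$, and the label $a$ to all other corners. The labels sum to $k-1$ at each vertex and to $4a+2c=2k-2$ in each face.

(a) At each vertex insert a planar piece of circumference less than $k$ whose terminal distances are at least the labels of the corresponding corners. For $k\neq 5$ such a piece is given by Lemma~\ref{lem:pieces}(A). For $k=5$ we take the wheel with four spokes and delete a vertex of its rim. A cycle corresponding to some $F_i$ has length at least $6+(2k-2)=2k+4$. Any other cycle that is not in a piece has length at least $8\lceil k/3\rceil\geq 2k+4$.

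(b) Let $q=\lfloor k/30\rfloor\geq 16$ and $N=(g-2)q$. We modify the labels as follows. Whenever $i\equiv r\pmod q$ with $1\leq r<q$, we move $q-r$ units at the vertex $w_{2i}$ from the corner in $F_{i-1}$ to the corner in $F_i$. Whenever $i\equiv 0\pmod q$, we add $q$ to all three labels at $w_{2i+1}$ and call this vertex \emph{special}. The sum of the labels in each face increases by at least 1. Every label now lies between $\frac{3k}{10}-1$ and $\frac{k+1}{3}+\frac k{30}$, and the latter is less than $\frac k2-2$.

At the $g-2$ special vertices we insert the piece from Lemma~\ref{lem:pieces}(B). At every other vertex the labels still sum to $k-1$, and we insert the piece given for these labels by Lemma~\ref{lem:pieces}(A). The resulting graph has Euler genus at most $g$, and all its pieces have circumference less than $k$. A cycle corresponding to some $F_i$ has length at least $2k+5$. Any other cycle that is not in a piece has length at least $8\cdot\frac{3k}{10}\geq 2k+5$. Finally, the Hamiltonian cycle of $H_N$ yields a cycle of length at least $2N\cdot\frac{3k}{10}\geq(g-2)k^2/60$.

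(c) The bipartite sextet graphs of Biggs and Hoare~\cite{biggs} form an infinite family of connected vertex-transitive cubic graphs. Weiss~\cite{weiss} proved that their order $n$ and girth $\gamma$ satisfy $\gamma>\frac43\log n-2$. Insert the piece from Lemma~\ref{lem:pieces}(B) at every vertex of such a graph. Every cycle of the resulting graph has length less than $k$ or at least $\gamma(k-2)/2$. A connected cubic graph on $n$ vertices has Euler genus at most $n/2+1$, so the resulting graph has Euler genus at most $2n$. Since $K_t$ has Euler genus at least $(t-3)(t-4)/6$, there is no $K_t$ minor for $t=\lceil\sqrt{12n}\,\rceil+4$. For this $t$ we have $2n\leq t^2$ and $\gamma\geq(\frac83-o(1))\log t$, as required.
\end{proof}

\end{document}
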